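\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem,tikz}
\usepackage[small]{caption}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPTm}{\mathrm{OPT}_{\mathrm{mig}}}
\newcommand{\OPTn}{\mathrm{OPT}_{\mathrm{nm}}}

\begin{document}
\title{The Power of Migration under Restricted Assignment is $\Theta(\sqrt m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that preemptive jobs with time windows can be completed on $m$ machines when they are allowed to migrate.
How many copies of each machine make migration unnecessary?
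On identical machines the answer is two, by a theorem of Megow and Zondervan~(2026).
Under restricted assignment, where each job has its own set of eligible machines, they proved a lower bound of $\Omega(\log m)$ and asked whether $O(\log m)$ copies suffice.
The best upper bound in terms of $m$ was linear.
We show that the answer is $\Theta(\sqrt m)$, and that a schedule attaining this bound can be computed in polynomial time.

Both bounds come from a connection between this offline question and online load balancing.
For the lower bound, we use the laxity of jobs to lay out the whole game tree of an online adversary along the time axis.
For the upper bound, we show that the tight jobs of every feasible instance have a schedule whose conflict graph has treewidth $O(m)$, and we run an online algorithm down the tree.
We also determine the number of copies needed at speed $1+\eps$.
For $m\ge1/\eps$, it is $\Theta(\log(2/\eps))$ under restricted assignment and $\Theta(1/\eps)$ on unrelated machines.
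\end{abstract}

\section{Introduction}

A preempted job \emph{migrates} if it resumes on another machine.
Schedules with migration can be computed by linear programming, while schedules without it avoid moving the state of a job between machines.
It is therefore a basic question how many additional resources it takes to pass from the first kind of schedule to the second.

We consider this question offline, for jobs that must be completed between their release dates and deadlines.
Under \emph{restricted assignment}, each job may only use a given set of eligible machines.
On \emph{unrelated} machines, its processing time may in addition depend on the machine.
In both models, additional machines are copies of the $m$ original ones.
The \emph{power of migration} is the least $\mu$ such that every instance that is feasible with migration can be scheduled without migration on $\mu$ copies of each machine.

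For identical machines, Kalyanasundaram and Pruhs~\cite{KP01} bounded the power of migration by six, and Megow and Zondervan~\cite{MZ26} recently proved that it is two.
Much less was known under restricted assignment.
Megow and Zondervan gave instances that require $\Omega(\log m)$ copies and left open whether $O(\log m)$ copies are always enough.
Karakostas and Kolliopoulos~\cite{KK26} proved that $O(\log^2 n)$ copies suffice for $n$ jobs.
The only upper bound in terms of $m$ that we are aware of is $2m-1$, which holds even on unrelated machines.

In this paper, we close this exponential gap up to a constant factor.
The power of migration under restricted assignment is neither logarithmic nor linear: it is $\Theta(\sqrt m)$.

\subsection{Our Results and Techniques}

Our main result answers the question of~\cite{MZ26} in the negative and gives the matching upper bound.

\begin{theorem}\label{thm:main}
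Under restricted assignment on $m$ machines, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every instance that is feasible with migration has a non-migratory schedule with at most $56\sqrt m+147$ copies of each machine. Such a schedule can be computed in polynomial time.
\item For every $m\ge4$, some instance that is feasible with migration needs at least $m(\lfloor\sqrt m\rfloor-1)/2$ copies in total without migration, even if different machines may have different numbers of copies.
\end{enumerate}
\end{theorem}

The instance in part~(b) has laminar windows and two eligible machines per job, and its migratory schedule moves each job only once.
We have not optimized the constants.

The bound $\Theta(\sqrt m)$ is familiar from a different problem, the \emph{online} assignment of temporary tasks~\cite{ABK94,AKPPW97,AAER03}.
There, tasks arrive and depart, and each must be placed on an eligible machine upon arrival.
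Our proofs show that the offline problem contains this online problem, and that it is no harder in the worst case.

For the lower bound (Section~\ref{sec:lower}), we start from an adversary modeled on those of~\cite{ABK94,AAER03}.
An offline instance cannot react to an algorithm, so it must contain all branches of the game at once.
We place the branches next to each other on the time axis.
The window of a job then passes over branches in which this job should be absent.
By choosing geometrically decreasing lengths, we give the job enough laxity to pause during these branches, but not during its own.

For the upper bound, the difficult jobs are the \emph{tight} ones, which need at least half of their window (Section~\ref{sec:tight}).
We first ignore eligibility and construct a schedule on $O(m)$ identical machines whose conflict graph has a tree decomposition of width $O(m)$.
Along each path from the root of this tree, jobs arrive and depart, so we can assign them by the online Robin Hood rule of Azar, Kalyanasundaram, Plotkin, Pruhs, and Waarts~\cite{AKPPW97}.
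The guarantee of that rule does not apply, because the jobs in a bag need not be assignable to distinct eligible machines.
We show instead that the excess jobs of each machine form groups with few eligible machines.
Our schedule leaves half of every job's laxity unused, and we spend this reserve to reschedule the groups.
The remaining jobs are handled by rounding a fractional assignment (Section~\ref{sec:slack}).

\paragraph{Consequences and extensions}
The picture changes when the copies are slightly faster.
Im and Moseley~\cite{IM16} showed that speed $1+\eps$ and $O(1/\eps^2)$ copies suffice on related machines with restricted assignment.
We obtain the optimal bounds for restricted assignment and for the more general unrelated machines (Section~\ref{sec:speed}).

\begin{theorem}\label{thm:speed}
Let $0<\eps\le1$.
For every instance that is feasible with migration at unit speed, a non-migratory schedule at speed $1+\eps$ can be computed in polynomial time with
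\begin{enumerate}[label=(\alph*),nosep]
\item $O(\log(2/\eps))$ copies of each machine under restricted assignment, and
\item $O(\min\{m,1/\eps\})$ copies of each machine on unrelated machines.
\end{enumerate}
Up to constant factors, the first bound is tight whenever $m\ge1/\eps$, and the second is tight for all $m$ and $\eps$.
\end{theorem}

For weighted throughput under restricted assignment, the worst-case loss from forbidding migration is also $\Theta(\sqrt m)$ (Section~\ref{sec:throughput}).
Finally, we combine the throughput bounds of~\cite{KK26} with a sampling argument to obtain tight bounds in terms of $n$ (Section~\ref{sec:jobs}).
Thus, in both models, the power of migration is now known up to constant factors in each of the parameters $m$, $\eps$, and $n$ (Table~\ref{tab:results}).

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
 & & in terms of $m$ & speed $1+\eps$, $m\ge1/\eps$ & in terms of $n$\\
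\midrule
restricted & before & $\Omega(\log m)$, $O(m)$ & $O(1/\eps^2)$ & $\Omega(\log n)$, $O(\log^2n)$\\
 & now & $\Theta(\sqrt m)$ & $\Theta(\log(2/\eps))$ & $\Theta(\log n)$\\
\midrule
unrelated & before & $\Theta(m)$ & $\Omega(1/\eps)$ & $\Omega(\sqrt n)$, $O(\sqrt n\log n)$\\
 & now & unchanged & $\Theta(1/\eps)$ & $\Theta(\sqrt n)$\\
\bottomrule
\end{tabular}
\caption{Copies of each machine needed to eliminate migration. The earlier bounds are from~\cite{IM16,KK26,MZ26}. The bounds in terms of $n$ on unrelated machines assume that each eligible machine can complete the job on its own.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

On related machines, Im and Moseley~\cite{IM16} show that $\Theta(1/\eps)$ copies are necessary and sufficient at speed $1+\eps$.
Devanur and Kulkarni~\cite{DK18} eliminate migration on unrelated machines with speed $16$ and no additional machines.
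For a common window, the optimal speed is $4$~\cite{CSV12}.

Karakostas and Kolliopoulos~\cite{KK26} bound the ratio of migratory to non-migratory throughput in terms of $n$.
In terms of $m$, they prove an upper bound of $2m-1$ on unrelated machines.
Under restricted assignment, they prove $O(\log m)$ for unit-weight jobs without laxity.
The instances of~\cite{MZ26} have no laxity either, whereas laxity is essential in our lower bound.

For online assignment of temporary tasks, Azar, Broder, and Karlin~\cite{ABK94} proved the $\Omega(\sqrt m)$ lower bound that is matched in~\cite{AKPPW97}.
Armon, Azar, Epstein, and Regev~\cite{AAER03} gave lower bounds for tasks whose durations are known on arrival.
Our estimates for tight jobs use ideas from online machine minimization~\cite{CMS18,IMPS17}.
In that setting, no deterministic non-migratory algorithm has a guarantee that depends only on the migratory optimum~\cite{CMS16}.

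\section{Preliminaries and Load Tools}\label{sec:prelim}

An instance consists of machines $[m]=\{1,\dots,m\}$ and a set $J$ of $n$ jobs.
Job $j$ has a window $I_j=[r_j,d_j)$, a set $M_j\subseteq[m]$ of eligible machines, and a processing time $p_{ij}>0$ for each $i\in M_j$.
Under restricted assignment, $p_{ij}=p_j$ for all $i\in M_j$.
The machines are identical if moreover $M_j=[m]$ for all $j$.
Algorithms receive rational data in binary.

A schedule processes each job in finitely many intervals, inside its window and on eligible machines.
At any time, a machine runs at most one job, and a job runs on at most one machine.
If $j$ spends total time $\tau_{ij}$ on machine $i$, we require $\sum_{i\in M_j}\tau_{ij}/p_{ij}=1$.
The instance is \emph{feasible} if such a schedule exists.
A copy of machine $i$ with speed $s$ can process the jobs $j$ with $i\in M_j$, in time $p_{ij}/s$.
In a \emph{non-migratory} schedule, each job uses a single copy.

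All intervals have the form $[a,b)$.
A \emph{time set} $T$ is a finite union of intervals, and $|T|$ is its total length.
The release dates and deadlines cut the time between the first release date and the last deadline into fewer than $2n$ intervals, called \emph{blocks}.
We write $x^+=\max\{x,0\}$.

The times $\tau_{ij}\ge0$ of any schedule, with $\tau_{ij}=0$ for $i\notin M_j$, satisfy
\begin{equation}\label{eq:lp}
\sum_{i\in M_j}\frac{\tau_{ij}}{p_{ij}}=1,\qquad
\sum_{i\in M_j}\tau_{ij}\le|I_j|,\qquad
\sum_{j:\,I_j\subseteq I}\tau_{ij}\le|I|,
\end{equation}
for all jobs $j$, machines $i$, and intervals $I$.
It is enough to impose the last condition for intervals from a release date to a deadline.
Hence, for a feasible instance, a solution of~\eqref{eq:lp} can be found in polynomial time.

\subsection{Contributions}

Consider a set $G$ of jobs with machine-independent processing times $p_j\le|I_j|$.
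The \emph{laxity} of $j$ is $\ell_j\coloneqq|I_j|-p_j$.
Within a time set $T$, job $j$ must be processed for at least its \emph{contribution}
\[
C(j,T)\coloneqq(|T\cap I_j|-\ell_j)^+ .
\]
Let $C(G,T)\coloneqq\sum_{j\in G}C(j,T)$.
We use two known results on identical machines.
The first is the max-flow min-cut theorem for the network of Horn~\cite{Horn74}; see also~\cite{CMS18}.

\begin{theorem}[\cite{Horn74,CMS18}]\label{thm:horn}
If $G$ is feasible on $k$ identical machines, then $C(G,T)\le k|T|$ for every time set $T$.
Conversely, if this inequality holds for every union $T$ of blocks, then $G$ is feasible on $k$ identical machines.
\end{theorem}

\begin{theorem}[\cite{MZ26}]\label{thm:mz}
If $G$ is feasible on $k$ identical machines, then a non-migratory schedule of $G$ on $2k-1$ identical machines exists and can be computed in polynomial time.
\end{theorem}

The weaker bounds of~\cite{KP01} could replace Theorem~\ref{thm:mz} at the cost of constant factors.
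Since the copies of one machine are identical, it suffices to decide which original machine receives each job.
An \emph{assignment} is a map $\sigma$ from jobs to machines with $\sigma(j)\in M_j$.

\begin{corollary}\label{cor:assign}
Let $\sigma$ be an assignment of $J$, and give each job $j$ the processing time $p_{\sigma(j)j}/s$.
Suppose that these times are at most $|I_j|$, and that $C(\sigma^{-1}(i),T)\le\kappa|T|$ for every machine $i$ and every union $T$ of blocks.
Then a non-migratory schedule with $2\lceil\kappa\rceil-1$ copies of each machine at speed $s$ can be computed from $\sigma$ in polynomial time.
\end{corollary}

\subsection{Expanding Time Sets}

We often enlarge a time set so that its share of every window grows.
Similar expansions appear in~\cite{CMS18,IMPS17}.

\begin{lemma}\label{lem:expand}
For every time set $T$ and every $c\ge1$, there is a time set $T'$ with $|T'|\le(2c-1)|T|$ and
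\[
|T'\cap I|\ge\min\{|I|,\;c\,|T\cap I|\}\qquad\text{for every interval $I$.}
\]
\end{lemma}
\begin{proof}
Consider an initially empty queue that receives fluid at rate $c$ during $T$ and releases fluid at rate $1$ whenever possible.
Let $T^{\to}$ be the time set during which it releases fluid.
Then $T\subseteq T^{\to}$ and $|T^{\to}|=c|T|$.
Define $T^{\gets}$ in the same way with time reversed, and let $T'\coloneqq T^{\to}\cup T^{\gets}$.
As both sets contain $T$, we have $|T'|\le(2c-1)|T|$.

If $I\subseteq T'$, the claim holds.
Otherwise, choose a point $x$ in the interior of $I\setminus T'$, and split $I$ at $x$ into a left part $I'$ and a right part $I''$.
Both queues are empty at $x$.
Thus, all fluid that enters the first queue during $I'$ also leaves it during $I'$, which gives $|T^{\to}\cap I'|\ge c|T\cap I'|$.
Symmetrically, $|T^{\gets}\cap I''|\ge c|T\cap I''|$.
Adding the two inequalities proves the claim.
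\end{proof}

A job is \emph{tight} if $p_j\ge|I_j|/2$, and \emph{loose} otherwise.
For tight jobs, giving up half of the laxity costs only a constant factor.

\begin{lemma}\label{lem:density}
Let $G$ be a set of tight jobs that is feasible on $k$ identical machines.
For every time set $T$,
\[
\sum_{j\in G}\bigl(|T\cap I_j|-\ell_j/2\bigr)^+\;\le\sum_{j\in G:\ |T\cap I_j|>\ell_j/2}|T\cap I_j|\;\le\;8k|T|.
\]
\end{lemma}
\begin{proof}
The first inequality is immediate.
For the second, apply Lemma~\ref{lem:expand} with $c=5/2$, so that $|T'|\le4|T|$.
Let $j$ be a job with $a\coloneqq|T\cap I_j|>\ell_j/2$.
Since $p_j\ge|I_j|/2\ge a/2$ and $\ell_j<2a$, we have
\[
C(j,T')\ge\min\{p_j,\;5a/2-\ell_j\}\ge a/2 .
\]
Summing over these jobs and using $C(G,T')\le4k|T|$ gives the bound.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:main}(b).
Fix an integer $K\ge1$ and machines $a_1,\dots,a_K$ and $b_1,\dots,b_{K^2}$.

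The construction encodes the following game.
In each round, the adversary takes a fresh machine $b_h$ and offers $K$ jobs, of which the $s$-th is eligible on $a_s$ and $b_h$.
If all of them go to $b_h$, this machine has $K$ jobs.
Otherwise, some job goes to a machine $a_s$, and the adversary keeps only this job for the later rounds.
After $K^2$ such rounds, some $a_s$ has at least $K$ jobs.
Yet the jobs present at any one time could have been placed on distinct machines.

\subsection{The Instance}

We recursively define instances $\cI_0,\dots,\cI_{K^2}$.
The instance $\cI_h$ has a horizon $[0,H_h)$, which is partitioned into \emph{slots} of length at least $1$.
Each slot is a \emph{leaf} or a \emph{hub}.
The instance $\cI_0$ has no jobs and a single leaf $[0,1)$.

For $h\ge1$, let $\lambda\coloneqq2H_{h-1}+1$.
The horizon of $\cI_h$ consists, from left to right, of intervals $P_1,\dots,P_K$ and a hub $Z$ of length $\lambda^{K-1}$.
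The interval $P_s$ has length $\lambda^{K-s}H_{h-1}$ and contains the instance $\cI_{h-1}$, with all slots, windows, and processing times stretched by the factor $\lambda^{K-s}$.
For each $s\in[K]$, we add a job $z_s$ of \emph{level} $h$ (Figure~\ref{fig:lower}).
Its window runs from the start of $P_s$ to the end of $Z$, its processing time is $|P_s|+|Z|$, and its eligible machines are $a_s$ and $b_h$.
We say that $z_s$ \emph{covers} the hub $Z$ and the $K^{h-1}$ leaves in $P_s$.
The windows of $\cI_h$ are laminar.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.6cm,every node/.style={font=\scriptsize}]
\foreach \x in {0,6,9,11,15} \draw[dashed,gray] (\x,0.2) -- (\x,3.7);
\foreach \s/\l/\r in {1/0/6,2/6/9,3/9/11}{
  \draw[thick] (\l,\s) -- (15,\s);
  \fill[blue!30] (\l,\s-0.35) rectangle (\r,\s+0.35);
  \fill[orange!50] (11,\s-0.35) rectangle (15,\s+0.35);
  \draw (11,\s-0.35) -- (11,\s+0.35);
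  \node at ({(\l+\r)/2},\s) {on $b_h$};
  \node at (13,\s) {on $a_{\s}$};
  \node[left] at (0,\s) {$z_{\s}$};
  \node at ({(\l+\r)/2},-0.3) {$P_{\s}$};
}
\node at (13,-0.3) {$Z$};
\draw[->] (0,0.2) -- (15.6,0.2);
\end{tikzpicture}
\caption{The level-$h$ jobs of $\cI_h$ for $K=3$ and their migratory schedule, not to scale. Each $P_s$ contains a stretched instance $\cI_{h-1}$. Job $z_s$ pauses during the later intervals $P_t$, which together are much shorter than any slot that $z_s$ covers.}
\label{fig:lower}
\end{figure}

\begin{lemma}\label{lem:instance}
The instance $\cI_h$ is feasible on the machines $a_1,\dots,a_K,b_1,\dots,b_h$.
In a non-migratory schedule of any subset of its jobs, two jobs that cover a common slot use different copies.
\end{lemma}
\begin{proof}
By induction, we can schedule the instance inside each $P_s$ without machine $b_h$.
We run $z_s$ on $b_h$ during $P_s$ and on $a_s$ during $Z$.
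No other jobs run during $Z$, so this schedule is feasible.

The laxity of $z_s$ is
\[
\sum_{t>s}|P_t|=H_{h-1}\,\frac{\lambda^{K-s}-1}{\lambda-1}<\frac{\lambda^{K-s}}{2},
\]
and every slot covered by $z_s$ has length at least $\lambda^{K-s}$.
Hence, the laxity of a job is less than half the length of each slot it covers, and this property survives stretching.
In every schedule that completes the job, it therefore runs for more than half of each such slot.
One copy cannot do this for two jobs in the same slot.
\end{proof}

\subsection{Counting Copies}

Let $L\coloneqq K^2$, and give each level-$h$ job of $\cI_L$ the weight $K^{h-1}$, the number of leaves it covers.
The instance $\cI_L$ contains $K^{L-h}$ stretched instances $\cI_h$, each with $K$ jobs of level $h$.
Thus, every level has weight $K^L$, and the total weight is $W\coloneqq K^{L+2}$.

\begin{lemma}\label{lem:weight}
In a non-migratory schedule, a copy of $a_s$ completes weight at most $W/K^2$, and a copy of $b_h$ completes weight at most $W/K^3$.
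\end{lemma}
\begin{proof}
By Lemma~\ref{lem:instance}, the jobs on a copy of $a_s$ cover disjoint sets of leaves.
Their weight is thus at most the number of leaves, which is $K^L$.
A copy of $b_h$ only processes jobs of level $h$.
The $K$ such jobs of one stretched $\cI_h$ cover a common hub, so the copy completes at most one of them.
Its weight is therefore at most $K^{L-h}K^{h-1}=K^{L-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $K\coloneqq\lfloor\sqrt m\rfloor-1$, so that $K+K^2\le m$, and identify the machines of $\cI_L$ with distinct machines in $[m]$.
We place $m$ repetitions of $\cI_L$ one after another in time, shifting the machine names cyclically by one in each repetition.
The resulting instance is feasible and has weight $mW$.
Over all repetitions, every machine plays the role of each $a_s$ once and the role of each $b_h$ once.
By Lemma~\ref{lem:weight}, any copy completes weight at most
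\[
K\cdot\frac{W}{K^2}+K^2\cdot\frac{W}{K^3}=\frac{2W}{K}.
\]
Hence, at least $mK/2$ copies are needed to complete all jobs.
\end{proof}

\section{Assigning Tight Jobs}\label{sec:tight}

In this section, we prove the main part of the upper bound.
Throughout, $G$ is the set of tight jobs of a feasible instance under restricted assignment.
In particular, $G$ is feasible on $m$ identical machines.

\begin{theorem}\label{thm:tight}
An assignment $\sigma$ of $G$ such that $C(\sigma^{-1}(i),T)\le(28\sqrt m+1)|T|$ for every machine $i$ and every union $T$ of blocks can be computed in polynomial time.
\end{theorem}

\subsection{Peeling the Blocks}

We first reserve a time set $X_j\subseteq I_j$ for each job, without regard to eligibility.
Initially, let $T$ be the union of all blocks.
Call a job $j\in G$ \emph{active} if $|T\cap I_j|>\ell_j/2$.
By Lemma~\ref{lem:density}, the sum of $|T\cap I_j|$ over the active jobs is at most $8m|T|$.
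Hence, some block $B\subseteq T$ lies in the windows of at most $8m$ active jobs.
We let $R(B)$ be the set of these jobs, remove $B$ from $T$, and repeat until $T$ is empty.
Finally, let $X_j$ be the union of the blocks $B$ with $j\in R(B)$.

\begin{lemma}\label{lem:peel}
The following hold for all jobs $j\in G$ and all blocks $B$ and $B'$.
\begin{enumerate}[label=(P\arabic*),nosep]
\item $|R(B)|\le8m$.
\item $|I_j\setminus X_j|\le\ell_j/2$. In particular, $X_j\ne\emptyset$.
\item If $B\subseteq I_j$ is removed before $B'\subseteq X_j$, then $B\subseteq X_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (P1) holds by the choice of $B$.
Since $T$ shrinks to the empty set, job $j$ is active up to some step and inactive from then on.
It receives exactly those blocks of $I_j$ that are removed while it is active, which gives (P3).
When it becomes inactive, the remaining blocks of $I_j$ have total length at most $\ell_j/2$, which gives (P2).
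\end{proof}

\subsection{A Tree Decomposition}

We now show that the order of removal arranges the sets $R(B)$ in a tree with small bags.
In other words, if each job runs during $X_j$, then the conflict graph, which joins jobs that run at a common time, has treewidth less than $24m$.

\begin{lemma}\label{lem:tree}
In polynomial time, we can compute a rooted tree with a bag $A_u\subseteq G$ for each node $u$ such that the following hold.
\begin{enumerate}[label=(T\arabic*),nosep]
\item The bag of the root is empty. Every other bag $A_u$ contains at most one job that is not in the bag of its parent, and we say that this job is \emph{introduced} at $u$. Each job is introduced at exactly one node.
\item $|A_u|\le24m$ for every node $u$.
\item For every block $B$, there is a node $u$ with $R(B)\subseteq A_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the Cartesian tree~\cite{Vui80} of the blocks.
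Its root is the block removed first, and its subtrees are defined recursively for the blocks to the left and to the right of the root.
The blocks in the subtree of a node $v$ are consecutive in time and form the \emph{range} of $v$.
At most two blocks lie outside this range and are adjacent to it; we call them the \emph{borders} of $v$.
By induction from the root, each border of $v$ is removed before all blocks in the range of $v$.

Let $v_j$ be the block of $I_j$ that is removed first.
By (P2) and (P3), we have $j\in R(v_j)$.
The window $I_j$ lies within the range of $v_j$, since otherwise it would contain a border of $v_j$, which is removed earlier.
We put $j$ into the bag of every node on a path from $v_j$ down to a block of $X_j$.
Then the nodes whose bags contain $j$ form a subtree with highest node $v_j$, and $R(v)\subseteq A_v$ for every $v$.
This gives (T3).

For (T2), let $j\in A_v$.
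If $v=v_j$, then $j\in R(v)$.
Otherwise, $v_j$ is a proper ancestor of $v$ and lies outside the range of $v$, while some block $B'\subseteq X_j$ lies inside this range.
Since $I_j$ is an interval, it contains a border $B$ of $v$.
This border is removed before $B'$, so $j\in R(B)$ by (P3).
Thus, $A_v$ is covered by three of the sets $R(\cdot)$, and $|A_v|\le24m$ by (P1).

To obtain (T1), we add a new root with an empty bag.
We then subdivide each edge from a parent $w$ to a child $v$, starting with the bag $A_w\cap A_v$ and adding the jobs of $A_v\setminus A_w$ one at a time.
This preserves (T2) and (T3).
\end{proof}

\subsection{Robin Hood on the Tree}

Let $\theta\coloneqq\lceil14\sqrt m\rceil$.
We visit the nodes from the root downwards and assign each job at the node where it is introduced.
By (T1), all jobs of $A_u$ are assigned once $u$ has been visited.
A machine $i$ is \emph{full} at $u$ if at least $\theta$ jobs of $A_u$ are assigned to $i$.
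In this case, let $s_i(u)$ be the highest node on the path from the root to $u$ such that $i$ is full at all nodes from $s_i(u)$ to $u$.

Suppose that job $j$ is introduced at a node with parent $w$.
We apply the rule of~\cite{AKPPW97}.
\begin{enumerate}[label=(\arabic*),nosep]
\item If some machine in $M_j$ is not full at $w$, we assign $j$ to such a machine.
\item Otherwise, we assign $j$ to a machine $i\in M_j$ for which $s\coloneqq s_i(w)$ is deepest, and we add $j$ to the \emph{group} $H(i,s)$.
\end{enumerate}
Let $\sigma$ be the resulting assignment.
Each job belongs to at most one group.

\begin{lemma}\label{lem:groups}
The following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every group is feasible on at most $24m/\theta$ identical machines.
\item For every machine $i$ and block $B$, there is a node $s$ such that at most $\theta$ jobs of $R(B)\cap\sigma^{-1}(i)$ lie outside $H(i,s)$.
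\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $F$ be the set of machines that are full at $s$.
By (T2), we have $|F|\le24m/\theta$.
Let $j\in H(i,s)$ be introduced at a child of $w$, and let $i'\in M_j$.
Machine $i'$ is full on the path from $s_{i'}(w)$ to $w$, and this path contains $s$ by the choice of $i$.
Hence, $M_j\subseteq F$.
Any migratory schedule of the instance therefore processes the whole group on the machines in $F$.

For (b), use (T3) to choose a node $u$ with $R(B)\subseteq A_u$.
If $i$ is not full at $u$, then any node $s$ works.
Otherwise, let $s\coloneqq s_i(u)$.
Then $s$ is not the root, and $i$ is not full at the parent of $s$.
By (T1), exactly $\theta$ jobs of $A_s$ are assigned to $i$.
Now consider a job $j\in A_u\setminus A_s$ with $\sigma(j)=i$.
It is introduced on the path from $s$ to $u$, at a node whose parent $w$ also lies on this path.
Thus, $i$ is full at $w$ and $s_i(w)=s$.
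So $j$ was assigned by rule~(2) and belongs to $H(i,s)$.
\end{proof}

Many jobs of a group may have reserved the same block.
By (P2), however, each job still has half of its laxity inside $X_j$.
We use this half to apply Lemma~\ref{lem:density} a second time, now to each group.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The construction of $\sigma$ takes polynomial time.
Fix a machine $i$ and a union $T$ of blocks.
For each block $B\subseteq T$, choose one node $s$ as in Lemma~\ref{lem:groups}(b), and let $T_s$ be the union of the blocks for which $s$ is chosen.
The sets $T_s$ partition $T$.

For $j\in\sigma^{-1}(i)$, let $U_j\coloneqq T_s$ if $j\in H(i,s)$, and let $U_j\coloneqq\emptyset$ if $j$ is in no group.
Define $e_j\coloneqq|(T\setminus U_j)\cap X_j|$.
By Lemma~\ref{lem:groups}(b), each block of $T$ is counted in $e_j$ for at most $\theta$ jobs, so $\sum_{j\in\sigma^{-1}(i)}e_j\le\theta|T|$.
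By (P2),
\[
|T\cap I_j|\le|T\cap X_j|+\ell_j/2\le e_j+|U_j\cap I_j|+\ell_j/2,
\]
and hence $C(j,T)\le e_j+(|U_j\cap I_j|-\ell_j/2)^+$.
We sum over $j$ and apply Lemma~\ref{lem:density} to each group $H(i,s)$ and the time set $T_s$.
With Lemma~\ref{lem:groups}(a), this gives
\[
C(\sigma^{-1}(i),T)\le\theta|T|+\sum_s8\cdot\frac{24m}{\theta}\,|T_s|=\Bigl(\theta+\frac{192m}{\theta}\Bigr)|T|\le(28\sqrt m+1)|T|.\qedhere
\]
\end{proof}

\section{Assigning Jobs with Slack}\label{sec:slack}

We now treat jobs whose laxity is a substantial fraction of their window.
We first round a fractional assignment so that the work inside every interval is bounded (Section~\ref{sec:round}).
We then convert this bound into a bound on contributions (Section~\ref{sec:demand}).
Both steps are stated in the generality needed for Theorem~\ref{thm:speed}.

\subsection{Rounding a Fractional Assignment}\label{sec:round}

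The next lemma is a version of Shmoys--Tardos rounding~\cite{ST93} for time windows.
Rounding results of this kind are due to Devanur and Kulkarni~\cite{DK18}.
We include a short proof of the form we need.

\begin{lemma}\label{lem:round}
Let $G\subseteq J$, and let $z_{ij}\ge0$ satisfy $\sum_{i\in M_j}z_{ij}=1$ for all $j\in G$.
Suppose that the pairs with $z_{ij}>0$ have sizes $0<q_{ij}\le\beta|I_j|$, and that
\[
\sum_{j\in G:\,I_j\subseteq I}z_{ij}q_{ij}\le\alpha|I|\qquad\text{for all machines $i$ and intervals $I$.}
\]
Then we can compute in polynomial time an assignment $\sigma$ of $G$ with $z_{\sigma(j)j}>0$ for all $j$ and
\[
\sum_{j\in\sigma^{-1}(i):\,I_j\subseteq I}q_{ij}\le(10\alpha+16\beta)|I|\qquad\text{for all machines $i$ and intervals $I$.}
\]
\end{lemma}
\begin{proof}
A \emph{dyadic} interval has the form $[a2^h,(a+1)2^h)$ with $a,h\in\mathbb Z$.
Let $Q_j$ be a longest dyadic interval inside $I_j$.
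Three consecutive dyadic intervals of equal length contain one of twice that length.
Hence, $|I_j|<4|Q_j|$, and $I_j$ extends by less than $2|Q_j|$ beyond $Q_j$ on either side.

For a machine $i$, an integer $k$, and an interval $Q\in\{Q_j\mid j\in G\}$, let
\[
S(i,k,Q)\coloneqq\{(i,j)\mid z_{ij}>0,\ 2^{k-1}<q_{ij}\le2^k,\ Q_j\subseteq Q\}.
\]
The nonempty sets among these form a laminar family of polynomial size.
Let $z(S)$ denote the sum of $z_{ij}$ over a set $S$.
We build a network in which every job supplies one unit of flow.
Each pair $(i,j)$ with $z_{ij}>0$ is an arc from $j$ to the smallest set containing the pair.
Each set $S$ has an arc of capacity $\lceil z(S)\rceil$ to its parent in the family, or to the sink if it has no parent.
Since $z$ defines a feasible flow, we can compute an integral one.
It yields an assignment $\sigma$ that uses at most $z(S)+1$ pairs of each set $S$.

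Fix $i$ and $Q$, and write $S_k\coloneqq S(i,k,Q)$.
Then
\[
\sum_{j\in\sigma^{-1}(i):\,Q_j\subseteq Q}q_{ij}\le\sum_k2^kz(S_k)+\sum_{k:\,S_k\ne\emptyset}2^k .
\]
The windows of all jobs with $Q_j\subseteq Q$ lie in one interval of length $5|Q|$, so the first sum on the right is at most $2\alpha\cdot5|Q|$.
If $(i,j)\in S_k$, then $2^k<2q_{ij}\le2\beta|I_j|<8\beta|Q|$, so the second sum is at most $16\beta|Q|$.
Finally, for an arbitrary interval $I$, the maximal intervals among the $Q_j$ with $I_j\subseteq I$ are disjoint subsets of $I$.
Summing the bound over them proves the lemma.
\end{proof}

\subsection{From Intervals to Contributions}\label{sec:demand}

For a job with a machine-independent processing time, let $\eta_j\coloneqq\ell_j/|I_j|$ be its \emph{relative laxity}.

\begin{lemma}\label{lem:demand}
Let $G$ be a set of jobs with positive laxities, and let $T$ be a time set.
\begin{enumerate}[label=(\alph*),nosep]
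\item If $\eta_j\ge\eta$ for all $j\in G$, where $0<\eta<1$, and $\sum_{j\in G:\,I_j\subseteq I}p_j\le\alpha|I|$ for all intervals $I$, then $C(G,T)\le4\alpha\lceil\log_2(1/\eta)\rceil\,|T|$.
\item If $\sum_{j\in G:\,I_j\subseteq I}p_j/\eta_j\le\alpha|I|$ for all intervals $I$, then $C(G,T)\le8\alpha|T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an integer $k\ge0$, let $G_k$ consist of the jobs in $G$ with $C(j,T)>0$ and
\[
2^{-k-1}|I_j|<|T\cap I_j|\le2^{-k}|I_j| .
\]
Every $j\in G_k$ has $\eta_j<2^{-k}$ and satisfies
\[
C(j,T)=|T\cap I_j|-\eta_j|I_j|\le(1-\eta_j)|T\cap I_j|\le2^{-k}p_j .
\]
By Lemma~\ref{lem:expand} with $c=2^{k+1}$, all windows of $G_k$ lie in a time set $T'$ with $|T'|\le2^{k+2}|T|$.
We apply the hypothesis to each maximal interval of $T'$.

In case (a), we obtain $\sum_{j\in G_k}p_j\le2^{k+2}\alpha|T|$, and thus $C(G_k,T)\le4\alpha|T|$.
Moreover, $G_k$ is empty unless $k<\log_2(1/\eta)$.
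In case (b), we have $p_j\le2^{-k}p_j/\eta_j$ for $j\in G_k$.
This gives $\sum_{j\in G_k}p_j\le4\alpha|T|$, and thus $C(G_k,T)\le4\alpha2^{-k}|T|$.
In both cases, the claim follows by summing over $k$.
\end{proof}

We can now complete the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We assign the tight jobs by Theorem~\ref{thm:tight}.
For the loose jobs, we solve~\eqref{eq:lp} and apply Lemma~\ref{lem:round} with $z_{ij}=\tau_{ij}/p_j$, $q_{ij}=p_j$, $\alpha=1$, and $\beta=1/2$.
On each machine, the loose jobs with windows inside an interval $I$ then have total processing time at most $18|I|$.
By Lemma~\ref{lem:demand}(a) with $\eta=1/2$, they contribute at most $72|T|$ to any time set $T$.
Hence, Corollary~\ref{cor:assign} applies with $\kappa=28\sqrt m+73$ and yields at most $2\kappa+1=56\sqrt m+147$ copies of each machine.
\end{proof}

Together with Section~\ref{sec:lower}, this shows that the power of migration under restricted assignment is $\Theta(\sqrt m)$.

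\section{Consequences and Extensions}

We now turn to faster machines (Section~\ref{sec:speed}), to throughput (Section~\ref{sec:throughput}), and to bounds in terms of the number of jobs (Section~\ref{sec:jobs}).

\subsection{Speed Augmentation}\label{sec:speed}

Under restricted assignment, additional speed gives every job some laxity.
On unrelated machines, a job may have almost no laxity, or may not fit at all, on the machines that do most of its work.
We therefore reweight the fractional assignment by the relative laxity before rounding it.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $s\coloneqq1+\eps$ and $\delta\coloneqq1-1/s\ge\eps/2$, and let $\tau$ be a solution of~\eqref{eq:lp}.

\emph{Upper bound in (a).}
We apply Lemma~\ref{lem:round} to all jobs, with $z_{ij}=\tau_{ij}/p_j$, $q_{ij}=p_j$, and $\alpha=\beta=1$.
On each machine, the jobs with windows inside an interval $I$ then have total processing time at most $26|I|$.
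At speed $s$, every job has relative laxity at least $\delta\ge\eps/2$.
By Lemma~\ref{lem:demand}(a), Corollary~\ref{cor:assign} applies with $\kappa=104\lceil\log_2(2/\eps)\rceil$.

\emph{Upper bound in (b).}
As observed in~\cite{KK26}, $2m-1$ copies suffice even at unit speed.
Indeed, with the processing times $\min_{i\in M_j}p_{ij}$, the jobs are feasible on $m$ identical machines.
So we may assign each job to its fastest machine and apply Theorem~\ref{thm:mz}.

For the bound in terms of $\eps$, define for $i\in M_j$
\[
y_{ij}\coloneqq\frac{\tau_{ij}}{p_{ij}}\qquad\text{and}\qquad\eta_{ij}\coloneqq1-\frac{p_{ij}}{s|I_j|}.
\]
The relative laxity $\eta_{ij}$ may be negative, but~\eqref{eq:lp} gives $\sum_iy_{ij}=1$ and
\[
\sum_{i\in M_j}y_{ij}\eta_{ij}=1-\frac{\sum_i\tau_{ij}}{s|I_j|}\ge\delta .
\]
Let $E_j\coloneqq\{i\in M_j\mid\eta_{ij}\ge\delta/2\}$.
The machines outside $E_j$ add at most $\delta/2$ to this sum, so $\nu_j\coloneqq\sum_{i\in E_j}y_{ij}\eta_{ij}\ge\delta/2$.
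We set $z_{ij}\coloneqq0$ for $i\notin E_j$, and for $i\in E_j$ we set
\[
z_{ij}\coloneqq\frac{y_{ij}\eta_{ij}}{\nu_j}\qquad\text{and}\qquad q_{ij}\coloneqq\frac{p_{ij}}{s\,\eta_{ij}}.
\]
Then $q_{ij}\le2|I_j|/\delta$ and $z_{ij}q_{ij}=\tau_{ij}/(s\nu_j)\le2\tau_{ij}/\delta$.
Thus, Lemma~\ref{lem:round} applies with $\alpha=\beta=4/\eps$.
At speed $s$, the jobs assigned to any one machine have positive laxities and satisfy the hypothesis of Lemma~\ref{lem:demand}(b) with $\alpha=104/\eps$.
Hence, Corollary~\ref{cor:assign} applies with $\kappa=832/\eps$.

\emph{Lower bound in (a).}
We may assume $\eps\le1/2$.
Let $k\coloneqq\lfloor\log_2(1/(2\eps))\rfloor$, so that $2^k\le m$.
We use the feasible instance of~\cite[Section~5.3]{MZ26}, which has $2^k$ machines and $2^k(1+k/2)$ jobs.
All its jobs have laxity zero and windows of length at most $2^k$.
For each machine, some unit interval lies in the windows of all jobs eligible on that machine.
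At speed $s$, every laxity is less than $2^k\eps\le1/2$.
Thus, every job occupies more than half of the unit interval of its machine, and no copy can process two jobs.
So some machine needs $1+k/2=\Omega(\log(2/\eps))$ copies.

\emph{Lower bound in (b).}
A lower bound of $\Omega(1/\eps)$ is due to~\cite{IM16}; the following example covers all $m$.
We may assume $\eps<1$.
Let $k$ be the largest integer with $k\le m$ and $k<1/\eps$.
Take $k$ jobs with window $[0,1)$ and eligible machines $[k]$.
Each has processing time $(k+1)/(2k)$ on machine $1$ and $(k+1)/k$ on the other machines.
Rotating the jobs, so that each spends time $1/k$ on each machine, completes them all.
Since $(k+1)/k>s$, only machine $1$ can complete a job on its own at speed $s$, and it cannot complete two.
Hence, $k$ copies of machine $1$ are needed.
\end{proof}

\subsection{Throughput Maximization}\label{sec:throughput}

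Suppose that the jobs have nonnegative weights and need not all be completed.
Let $\OPTm$ and $\OPTn$ be the largest weight that the $m$ original machines can complete with and without migration, respectively.
Under restricted assignment, the earlier bounds on their ratio in terms of $m$ were $\Omega(\log m)$ and $2m-1$~\cite{KK26}.

\begin{corollary}\label{cor:throughput}
Under restricted assignment, the worst-case value of $\OPTm/\OPTn$ is $\Theta(\sqrt m)$.
A non-migratory schedule of weight $\Omega(\OPTm/\sqrt m)$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:main}(a) to the jobs of a migratory optimum.
The resulting copies split into $O(\sqrt m)$ layers, each with at most one copy of every machine, and the heaviest layer has weight $\Omega(\OPTm/\sqrt m)$.
For the lower bound, the weighted instance $\cI_L$ with $K=\lfloor\sqrt m\rfloor-1$ has $\OPTm=W$, and $\OPTn\le2W/K$ by Lemma~\ref{lem:weight}.
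The last statement follows because $\OPTn$ can be approximated within a constant factor in polynomial time~\cite{KK23}.
\end{proof}

The same layering applies to Theorem~\ref{thm:speed}.
At speed $1+\eps$, forbidding migration thus loses a factor of $O(\log(2/\eps))$ under restricted assignment and $O(1/\eps)$ on unrelated machines.

\subsection{Bounds in the Number of Jobs}\label{sec:jobs}

Layering turns a bound on copies into a bound on throughput.
We show that the converse holds up to a constant factor and an additive logarithm.

\begin{proposition}\label{prop:sampling}
Consider a feasible instance on unrelated machines with $n\ge2$ jobs, and let $\rho\ge1$.
If $\OPTm\le\rho\cdot\OPTn$ for every choice of weights, then the instance has a non-migratory schedule with $O(\rho+\log n)$ copies of each machine.
\end{proposition}
\begin{proof}
Fix one non-migratory schedule on the original machines for each subset of jobs that has one.
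For all weights, one of these schedules completes at least a $1/\rho$ fraction of the total weight.
By the minimax theorem, some distribution over them completes each job with probability at least $1/\rho$.
For each job $j$ independently, we draw a schedule from this distribution, conditioned on completing $j$.
Let $\sigma(j)$ be the machine of $j$ in this schedule, and let $x_{jB}$ be the time for which $j$ runs in block $B$.

The quantity $Y_{iB}\coloneqq\sum_{j:\,\sigma(j)=i}x_{jB}/|B|$ is a sum of independent random variables in $[0,1]$.
Conditioning increases each expectation by a factor of at most $\rho$, and each schedule uses machine $i$ for time at most $|B|$ in $B$.
Hence, $\E[Y_{iB}]\le\rho$.
For $t\coloneqq\lceil2e\rho+\log_2(4n^2)\rceil$, the Chernoff bound gives
\[
\Pr[Y_{iB}\ge t]\le\Bigl(\frac{e\,\E[Y_{iB}]}{t}\Bigr)^t\le2^{-t}\,\E[Y_{iB}].
\]
Since $\sum_{i,B}Y_{iB}\le2n^2$, all $Y_{iB}$ are below $t$ with probability at least $1/2$.
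In that case, every machine $i$ and every union $T$ of blocks satisfy
\[
C(\sigma^{-1}(i),T)\le\sum_{j\in\sigma^{-1}(i)}\ \sum_{B\subseteq T}x_{jB}\le t|T| ,
\]
and Corollary~\ref{cor:assign} yields the schedule.
\end{proof}

Karakostas and Kolliopoulos~\cite{KK26} prove that $\OPTm/\OPTn=O(\log n)$ under restricted assignment.
On unrelated machines with $p_{ij}\le|I_j|$ for all $i\in M_j$, they prove that $\OPTm/\OPTn=O(\sqrt n)$.
They also show that both bounds are attained up to constant factors.
Proposition~\ref{prop:sampling} and layering therefore give the following, which removes a factor $\log n$ from their bounds on the number of copies.

\begin{corollary}
In terms of $n$, the power of migration is $\Theta(\log n)$ under restricted assignment.
It is $\Theta(\sqrt n)$ on unrelated machines with $p_{ij}\le|I_j|$ for all $i\in M_j$.
\end{corollary}

We leave two questions on restricted assignment open.
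Do $O(\log m)$ copies suffice when all jobs have laxity zero?
And how does the number of copies depend jointly on $m$ and $\eps$ when $m$ is much smaller than $1/\eps$?

\section*{AI disclosure}
The proofs and the text of this paper were produced by an AI model, Claude.

\end{document}
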